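\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\Syn}{\mathsf{Syn}}
\DeclareMathOperator{\rad}{rad}

\title{Deciding Membership in Varieties of Weighted Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted languages over a commutative ring $S$ are classified by the
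pseudovarieties that their syntactic algebras generate. We ask whether this
classification is effective: given two weighted automata, does the syntactic
algebra of one divide a finite power of the syntactic algebra of the other?
For finite $S$ this is decidable by Birkhoff's theorem. We prove that it is
decidable for the integers, for every $S$ whose additive group is finitely
generated, and for every number field. In contrast, it is undecidable for every
finitely generated ring of Krull dimension at least two. Over $\Z[t]$ we
construct a single weighted automaton whose pseudovariety has undecidable
membership, even for languages over one letter.
\end{abstract}

\section{Introduction}

Algebraic automata theory turns questions about a language into questions about
its syntactic monoid. Much of its use comes from the fact that the latter can
often be answered by an algorithm. The most basic instance is the comparison of
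two regular languages. A language $L'$ belongs to the variety of languages
generated by $L$ iff its syntactic monoid divides a finite power of the syntactic
monoid of $L$. By Birkhoff's theorem \cite{birkhoff} this is decidable, because
a finite monoid admits only finitely many interpretations of a given alphabet.

Ad\'amek, Milius and Urbat \cite{amu} constructed syntactic monoids in an
arbitrary commutative variety $\D$. Under a finiteness assumption on $\D$ they
showed that a language is regular iff its syntactic $\D$-monoid has a finitely
presentable carrier. They proposed the classification of languages by these
algebras as a direction for further work. Their examples are of two kinds. In the
locally finite varieties Birkhoff's argument applies unchanged. The other examples
are modules over a Noetherian base $S$, notably over a field or a finitely
generated commutative ring. Here the automata are weighted automata and the
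syntactic $\D$-monoids are Reutenauer's syntactic algebras \cite{reu}. An
alphabet now has infinitely many interpretations, and Birkhoff's argument fails.

The goal of this paper is to determine whether the comparison of two languages
remains effective for this second kind of example. Write $\V(A)$ for the class of
quotients of subalgebras of finite powers of an $S$-algebra $A$. The
\emph{membership problem over $S$} asks, for $S$-algebras $A$ and $B$ that are
finitely generated as modules, whether $B\in\V(A)$.

\begin{theorem}\label{thm:main}
Let $S$ be a commutative ring.
\begin{enumerate}[(a)]
\item If $S$ is finitely generated as an abelian group, or is a
finite-dimensional $\Q$-algebra, then the membership problem over $S$ is
decidable.
\item If $S$ is a finitely generated ring of Krull dimension at least two, then
the membership problem over $S$ is undecidable.
\item There is a fixed regular language $L$ with weights in $\Z[t]$ such that it
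is undecidable, for regular one-letter languages $L'$, whether
$\Syn(L')\in\V(\Syn(L))$.
\end{enumerate}
\end{theorem}

In particular, the problem over $\Z[t_1,\dots,t_d]$ is decidable iff $d=0$. Over
a number field, part (a) decides whether one weighted language can be obtained
from another by linear combinations, derivatives and substitutions
(Proposition~\ref{prop:lang}).

Over $\Z$ the question is whether some integer points exist, in a number not
bounded in advance. It cannot be settled by looking at $B\otimes\Q$ and the
finite quotients of $B$ (Example~\ref{ex:basic}). In Section~\ref{sec:types} we
show that, for torsion-free $B$, the contribution of an integer point and its
perturbations depends only on an ordered list of composition factors, which we
call a \emph{type}. There are finitely many types, and each yields a computable
linear condition. In Section~\ref{sec:occur} we decide which types occur at
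integer points, by a reduction to the isomorphism problem for lattices over an
order. Section~\ref{sec:finite} treats finite $B$ by a $p$-adic argument and
completes the proof of (a). Parts (b) and (c) are proved in
Section~\ref{sec:undec}.

\medskip
\textbf{Related work.}
Reutenauer \cite{reu} proved the variety theorem for weighted languages over a
field, and Ad\'amek, Milius, Myers and Urbat \cite{ammu} proved one for locally
finite categories. These theorems match classes of languages with classes of
algebras, and do not provide membership algorithms. We know of no earlier
treatment of the membership problem over the integers or over polynomial rings.

Splitting a substitution into a semisimple and a radical part is a standard
device in the theory of polynomial identities, see Kemer \cite{kemer}. Our types
are close in spirit to the full quivers of Belov-Kanel, Rowen and Vishne
\cite{brv}. That theory concerns equational classes, which are in general larger
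than $\V(A)$. On the arithmetic side we rely on the algorithms of Grunewald and
Segal \cite{gs} and on the decidability of the $p$-adic numbers
\cite{ak,ershov}. Part (c) uses Matiyasevich's theorem \cite{mat}. Part (b) uses
the undecidability of Hilbert's tenth problem for all infinite finitely generated
commutative rings, due to Koymans and Pagano \cite{kp}; see also \cite{abhs}.

\section{Preliminaries}\label{sec:pre}

Throughout, $S$ is a commutative Noetherian ring. Algebras are associative and
unital. A \emph{weak morphism} of algebras is a linear multiplicative map that
need not preserve $1$. The letters $A$ and $B$ denote $S$-algebras that are
finitely generated as modules. As inputs to an algorithm they are given by a
finite module presentation and a multiplication table. We write $\rad$ for the
Jacobson radical and $M_\Q$ for $M\otimes_\Z\Q$.

Let $S\langle X\rangle$ be the free algebra on a finite alphabet $X$. A
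\emph{language} is a linear map $L$ from $S\langle X\rangle$ to a finitely
generated module of outputs. Its \emph{syntactic algebra} is the quotient
$e_L\colon S\langle X\rangle\to\Syn(L)$ by the largest ideal contained in
$\ker L$. The language is \emph{regular}, that is, accepted by an automaton with
a finitely generated module of states, iff $\Syn(L)$ is a finitely generated
module \cite{amu}. Over the rings of Theorem~\ref{thm:main}, one computes
$\Syn(L)$ from an automaton by linear algebra: generate the transition algebra,
and factor out the elements with output zero in all two-sided contexts.

\begin{definition}
The \emph{pseudovariety generated by $A$} is the class $\V(A)$ of all quotients
of subalgebras of finite powers of $A$.
\end{definition}

This class is closed under finite products, subalgebras and quotients. It is also
closed under images of weak morphisms into its members. Indeed, such an image $T$
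has an identity $e$ and is a direct factor of the subalgebra $T+S(1-e)$.

\begin{lemma}\label{lem:points}
Let $F=S\langle X\rangle$ and let $\beta\colon F\to B$ be surjective. Then
$B\in\V(A)$ iff there is a finite set $\Phi$ of morphisms $F\to A$ with
$\bigcap_{\varphi\in\Phi}\ker\varphi\subseteq\ker\beta$. If $B$ is an integral
domain, one morphism suffices.
\end{lemma}

\begin{proof}
Given $\Phi$, the algebra $B$ is a quotient of the image of $F$ in $A^\Phi$.
Conversely, if a subalgebra $T\subseteq A^m$ maps onto $B$, lift $\beta$ to $T$
and take the $m$ components. If $\ker\beta$ is a prime ideal containing the
intersection of the $\ker\varphi$, then it contains their product and hence one
of them.
\end{proof}

For weighted languages in the usual sense, membership has the following meaning.
Over a field this is part of Reutenauer's theory \cite{reu}.

\begin{proposition}\label{prop:lang}
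Let $S$ be a domain, and let $L\colon S\langle X\rangle\to S$ and
$L'\colon S\langle X'\rangle\to S$ be regular. Then $\Syn(L')\in\V(\Syn(L))$ iff
$sL'$, for some $s\neq0$ in $S$, is a linear combination of languages
\[
 p\mapsto L(u\,h(p)\,v),\qquad u,v\in X^*,\quad
 h\colon S\langle X'\rangle\to S\langle X\rangle\ \text{an algebra morphism}.
\]
\end{proposition}

\begin{proof}
Every morphism $S\langle X'\rangle\to\Syn(L)$ has the form $e_Lh$. Fix
$h_1,\dots,h_m$ and put $I=\bigcap_i\ker(e_Lh_i)$. This ideal is the common
kernel of the displayed languages with $h\in\{h_1,\dots,h_m\}$. Hence, over the
fraction field $K$, these languages span the dual of the finite-dimensional space
$K\otimes_S(S\langle X'\rangle/I)$. So $L'$ lies in their $K$-span iff $L'(I)=0$,
that is, iff $I\subseteq\ker e_{L'}$. Apply Lemma~\ref{lem:points}.
\end{proof}

\begin{example}\label{ex:basic}
\begin{enumerate}
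\item For $S=\Q$, the class $\V(\Q)$ consists of the algebras $\Q^m$. It does not
contain $\Q[\varepsilon]/(\varepsilon^2)$, although this algebra satisfies every
polynomial identity of $\Q$.

\item Let $A$ be torsion-free as an abelian group, and let $N,\ell\geq1$. Then
\[ (A/NA)[\varepsilon]/(\varepsilon^\ell)\in\V(A). \]
To see this put $g=\prod_{j=0}^{\ell-1}(\varepsilon-jN)$. Evaluation at the roots
of $g$ embeds $A[\varepsilon]/(g)$ in $A^\ell$, and $g\equiv\varepsilon^\ell$
modulo $N$.

\item Let $S=\Z$. The rational quaternion algebra ramified at $11$ and $\infty$
has maximal orders $A$ and $A'$ with unit groups of order $6$ and $4$, and their
completions at each prime are isomorphic \cite{voight}. Thus $A_\Q=A'_\Q$, and
Theorem~\ref{thm:finite} will show that $\V(A)$ and $\V(A')$ have the same finite
members. Clearly $\Z[i]\in\V(A')$. But $\Z[i]\notin\V(A)$. Otherwise a subring
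$T$ of $A$ would map onto $\Z[i]$ by Lemma~\ref{lem:points}. As $T_\Q$ is a
division algebra, this map would be bijective, and $A$ would have a unit of
order~$4$.
\end{enumerate}
\end{example}

In the rest of this section $R$ is $\Q$ or the ring $\Z_p$ of $p$-adic integers.
By a \emph{separable} $R$-algebra we mean a finite-dimensional semisimple algebra
if $R=\Q$, and a finite product of matrix rings over finite unramified extensions
of $\Z_p$ if $R=\Z_p$.

\begin{theorem}[Wedderburn, Malcev, Azumaya; see \cite{pierce,azumaya}]\label{thm:lift}
Let $\Lambda$ be a separable $R$-algebra, $T$ a module-finite $R$-algebra and
$J\subseteq\rad T$ an ideal. Every weak morphism $\Lambda\to T/J$ lifts to a weak
morphism $\Lambda\to T$, which is unital if the given one is. Any two lifts are
conjugate under $1+J$.
\end{theorem}

The version for weak morphisms follows from the unital one, applied to
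$\Lambda\times R$.

\begin{lemma}\label{lem:split}
Let $\pi\colon T\to C$ be a surjection of module-finite $R$-algebras, and put
$J=\ker\pi\cap\rad T$. Then $\pi(\rad T)=\rad C$, and there is a semisimple
quotient $\Lambda'$ of $T$ such that the natural maps give isomorphisms
\[ T/\rad T\cong C/\rad C\times\Lambda',\qquad T/J\cong C\times\Lambda'. \]
\end{lemma}

\begin{proof}
The ring $T/\rad T$ is semisimple, which gives the first claim. Let $\Lambda'$ be
the product of those simple quotients of $T$ that do not factor through $\pi$.
The kernels of $T\to C$ and $T\to\Lambda'$ are comaximal, and their intersection
is $J$.
\end{proof}

\begin{notation}
For a separable $R$-algebra $\Lambda$ and a finite set $Y$, let
$\Lambda\langle Y\rangle$ be the free product of the $R$-algebras $\Lambda$ and
$R\langle Y\rangle$, and put
\[ G(\Lambda)=S\otimes_\Z\Lambda\langle Y\rangle. \]
This algebra is graded. Its part of degree $d$ is spanned over $S$ by the
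products $a_0y_1a_1\cdots y_da_d$ with $a_i\in\Lambda$ and $y_i\in Y$. Let $T$ be
an $(S\otimes_\Z R)$-algebra, $\iota\colon\Lambda\to T$ a weak morphism of
$R$-algebras, $e=\iota(1)$ and $n\in(eTe)^Y$. We write
\[ \psi_{\iota,n}\colon G(\Lambda)\to T \]
for the $S$-linear weak morphism that extends $\iota$ and sends $y$ to $n_y$.
\end{notation}

An \emph{order} in a finite-dimensional $\Q$-algebra is a subring that spans it
and is finitely generated as an abelian group. A \emph{lattice} over an order is
a module that is free of finite rank as an abelian group. Lattices over a maximal
order in a semisimple algebra are projective \cite[\S21]{reiner}.

\begin{rem}\label{rem:alg}
Besides linear algebra we use the following algorithms.
\begin{enumerate}[({A}1)]
\item One can compute the radical of a finite-dimensional $\Q$-algebra and the
simple factors of a semisimple one \cite{fr}. One can compute a maximal order
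containing a given order in a semisimple algebra, and the index of each simple
factor \cite{ir}. Decompositions $M_r(D)$ with $D$ a division algebra, the simple
modules, and the lifts of Theorem~\ref{thm:lift} for $R=\Q$ can then be found by
exhaustive search.
\item It is decidable whether two tuples of integer matrices are simultaneously
conjugate under $\mathrm{GL}_n(\Z)$ \cite{gs}. Hence isomorphism of lattices over
an order is decidable.
\item The first-order theory of the ring $\Z_p$ is decidable, uniformly in $p$
\cite{ak,ershov}.
\end{enumerate}
\end{rem}

\section{Types and Torsion-Free Algebras}\label{sec:types}

In this section we replace the infinitely many sets $\Phi$ of
Lemma~\ref{lem:points} by finitely many linear conditions.

\begin{assumptions}\label{asm}
In Sections \ref{sec:types} and \ref{sec:occur}, the ring $S$ is as in
Theorem~\ref{thm:main}(a), and $B$ is torsion-free as an abelian group. We fix a
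surjection $\beta\colon F=S\langle X\rangle\to B$ and put
\[ \Lambda=B_\Q/\rad B_\Q,\qquad E=A_\Q/\rad A_\Q,\qquad d=\dim_\Q A_\Q. \]
Let $\lambda\colon F_\Q\to\Lambda$ be the surjection induced by $\beta$, and let
$\sigma\colon\Lambda\to B_\Q$ be a $\Q$-algebra section of the quotient map. With
$Y=\{y_x:x\in X\}$, let $b\colon G(\Lambda)\to B_\Q$ be the $S$-algebra morphism
that extends $\sigma$ and satisfies
\[ b(y_x)=\beta(x)-\sigma\lambda(x). \]
\end{assumptions}

\begin{definition}
A \emph{block} is a simple $(\Lambda,E)$-bimodule on which the left and right
actions of $S$ agree. We regard it as an $(F,E)$-bimodule via $\lambda$. A
\emph{type} is a sequence $\tau=(W_1,\dots,W_r)$ of isomorphism classes of blocks
such that $W_1\oplus\dots\oplus W_r$ is isomorphic, as a right $E$-module, to a
direct summand of $E$.
\end{definition}

The algebra $\Lambda\otimes_\Q E^{\mathrm{op}}$ is semisimple, and $r\le d$. So
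there are finitely many types, and they can be listed by (A1).

\begin{construction}\label{con:type}
Given a type $\tau$, identify $W_1\oplus\dots\oplus W_r$ with $\bar eE$ for an
idempotent $\bar e\in E$. The action of $\Lambda$ is a morphism
$\Lambda\to\mathrm{End}_E(\bar eE)=\bar eE\bar e$. Lift it to a weak morphism
$\iota\colon\Lambda\to A_\Q$, put $e=\iota(1)$, and define
\[
 \n_\tau=\{a\in eA_\Q e: aW_i\subseteq W_1+\dots+W_{i-1}\text{ for all }i\},
 \qquad
 I_\tau=\bigcap_{n\in\n_\tau^Y}\ker\psi_{\iota,n}.
\]
\end{construction}

\begin{lemma}\label{lem:Itau}
\begin{enumerate}[(a)]
\item The ideal $I_\tau$ of $G(\Lambda)$ does not depend on the choices made.
\item It contains all homogeneous elements of degree at least $d$, and its
elements of degree less than $d$ form a computable subspace.
\item If $\tau'$ is a subsequence of $\tau$, then $I_\tau\subseteq I_{\tau'}$.
\end{enumerate}
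\end{lemma}

\begin{proof}
(a) An isomorphism between two direct summands of the semisimple right module $E$
extends to an automorphism, that is, to left multiplication by a unit of $E$.
Lift this unit to $A_\Q$. After conjugating by it, two choices have the same
summands $W_i$ and their morphisms $\iota$ agree modulo $\rad A_\Q$. By
Theorem~\ref{thm:lift} these morphisms are conjugate under $1+\rad A_\Q$, and
this conjugation also matches the two spaces $\n_\tau$. Conjugation does not
change kernels.

(b) The space $\n_\tau$ is closed under products and nilpotent, so its $d$-th
power is zero. It is stable under multiplication by $\iota(\Lambda)$ on both
sides. This gives the first claim. For $f$ of degree less than $d$, the value
$\psi_{\iota,n}(f)$ is a polynomial in the coordinates of $n$, and its
coefficients are linear in $f$.

(c) Lift the action of $\Lambda\times\Lambda$ in which the first factor acts on
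the blocks of $\tau'$ and the second on the remaining blocks. This gives
$\iota=\iota'+\iota''$, where $\iota'$ is a valid choice for $\tau'$ and
$\n_{\tau'}\subseteq\n_\tau$. For $n\in\n_{\tau'}^Y$, the idempotent
$e'=\iota'(1)$ commutes with the image of $\psi_{\iota,n}$, and
$\psi_{\iota',n}=e'\psi_{\iota,n}$.
\end{proof}

A morphism $\varphi\colon F\to A$ makes $E$ an $(F,E)$-bimodule, which we denote
by ${}_\varphi E$.

\begin{definition}
A type $\tau$ \emph{occurs} if there are a morphism $\varphi\colon F\to A$ and a
chain of sub-bimodules $0=M_0\subset\dots\subset M_s={}_\varphi E$ such that
$\tau$ is a subsequence of $(M_1/M_0,\dots,M_s/M_{s-1})$.
\end{definition}

Here $\varphi$ must take its values in $A$, not merely in $A_\Q$. This is the
only way in which the integral structure of $A$ enters the criterion below.

\begin{example}
Let $S=\Z$ and $X=\{x\}$, and let $\lambda(x)=(0,1)\in\Q\times\Q=\Lambda$. For
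$E=M_2(\Q)$ there are two blocks $W^{0}$ and $W^{1}$, on which $x$ acts as $0$
and $1$. The type $(W^0,W^1)$ occurs for $A=M_2(\Z)$. It does not occur for
$A=\Z+2M_2(\Z)$, as no matrix in this ring has trace~$1$.
\end{example}

The next lemma reads off $I_\tau$ from a morphism $\varphi$. By a \emph{cover} we
mean a surjection $\rho=(\lambda,\lambda')\colon F_\Q\to\Sigma=\Lambda\times\Lambda'$
onto a finite-dimensional semisimple $\Q$-algebra.

\begin{lemma}\label{lem:frame}
Let $\varphi\colon F\to A$ be a morphism and $T_\varphi$ the image of $F_\Q$ in
$A_\Q$. Let $(M_j)$ be a composition series of ${}_\varphi E$, and let $\tau$ be
the sequence of all its factors that are blocks. Put
\[ \n=\{a\in A_\Q: aM_j\subseteq M_{j-1}\text{ for all }j\}. \]
\begin{enumerate}[(a)]
\item $\n$ is a $T_\varphi$-bimodule that contains $\rad T_\varphi$, and $\n^d=0$.
\item Let $\rho\colon F_\Q\to\Sigma$ be a cover, and let
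$\theta\colon\Sigma\to T_\varphi$ be a $\Q$-algebra morphism with
$\theta\rho\equiv\varphi$ modulo $\rad T_\varphi$. Let $\iota$ be the restriction
of $\theta$ to $\Lambda\times0$, and $e=\theta(1,0)$. Then
\[ I_\tau=\bigcap_{n\in(e\n e)^Y}\ker\psi_{\iota,n}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The nilpotent ideal $\rad T_\varphi$ annihilates each simple factor
$M_j/M_{j-1}$. The space $\n$ is clearly a $T_\varphi$-bimodule closed under
products. Some power of it lies in $\rad A_\Q$, so it is nilpotent and $\n^d=0$.

(b) By (a), $F$ acts on each factor through $\theta\rho$. The central idempotent
$(1,0)$ of $\Sigma$ acts on a simple factor as $0$ or as $1$, and it acts as $1$
exactly on the blocks. Hence the chain $(eM_j)$ of $(\Lambda,E)$-bimodules has
$\tau$ as its sequence of nonzero factors. The chain splits, since
$\Lambda\otimes E^{\mathrm{op}}$ is semisimple. A splitting identifies $eE$ with
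the direct sum of the blocks. With this identification $\iota$ is a valid choice
in Construction~\ref{con:type}, and $\n_\tau=e\n e$.
\end{proof}

\begin{theorem}\label{thm:tf}
Under Assumptions~\ref{asm},
\[ B\in\V(A)\quad\text{iff}\quad
   \bigcap_{\tau\text{ occurs}}I_\tau\subseteq\ker b. \]
\end{theorem}

\begin{proof}
($\Rightarrow$) Choose $\Phi$ as in Lemma~\ref{lem:points}. Let
$\alpha\colon F_\Q\to T$ be the surjection onto the image of $F_\Q$ in
$A_\Q^\Phi$, and let $\pi\colon T\to B_\Q$ be the surjection with
$\pi\alpha=\beta$. By Lemma~\ref{lem:split}, the map
$\rho\colon F_\Q\to T/\rad T=\Lambda\times\Lambda'$ is a cover, and
$T/J\cong B_\Q\times\Lambda'$. Lift $\sigma\times\mathrm{id}$ to a morphism
$\theta\colon\Lambda\times\Lambda'\to T$. Then $\theta\rho\equiv\alpha$ modulo
$\rad T$.

Put $e=\theta(1,0)$. Let $\psi\colon G(\Lambda)\to T$ be the $S$-linear weak
morphism that agrees with $\theta$ on $\Lambda\times0$ and satisfies
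\[ \psi(y_x)=e\,(\alpha(x)-\theta\rho(x))\,e\in\rad T. \]
Since $\pi(e)=1$ and $\pi\theta\rho=\sigma\lambda$, we have $\pi\psi=b$.

For $\varphi\in\Phi$, the projection $T\to T_\varphi$ maps $\rad T$ into
$\rad T_\varphi$. Choose any composition series of ${}_\varphi E$ and apply
Lemma~\ref{lem:frame} to the $\varphi$-component of $\theta$. It shows that the
$\varphi$-component of $\psi$ vanishes on $I_\tau$ for a type $\tau$ that occurs.
Therefore $\bigcap_\tau I_\tau\subseteq\ker\psi\subseteq\ker b$.

($\Leftarrow$) For each type that occurs, choose a morphism and a chain that
witness this, and refine the chain to a composition series. We obtain finitely
many morphisms $\varphi_j$, with types $\tau_j$ and spaces $\n_j$ as in
Lemma~\ref{lem:frame}. By Lemma~\ref{lem:Itau}(c),
\begin{equation}\label{eq:inker}
 \textstyle\bigcap_j I_{\tau_j}\subseteq\ker b.
\end{equation}
Choose a cover $\rho\colon F_\Q\to\Sigma$ through which all the maps
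$F_\Q\to T_{\varphi_j}/\rad T_{\varphi_j}$ factor. For this it suffices to divide
$F_\Q$ by an intersection of finitely many maximal ideals. By
Theorem~\ref{thm:lift} there are morphisms $\theta_j\colon\Sigma\to T_{\varphi_j}$
with $\theta_j\rho\equiv\varphi_j$ modulo the radical. Consider the ideal
\[ K=\bigcap_j\ \bigcap_{n\in\n_j^Y}\ker\psi_{\theta_j,n}\ \subseteq\ G(\Sigma), \]
and let $q\colon G(\Sigma)\to G(\Lambda)$ be induced by the projection
$\Sigma\to\Lambda$.

We first show that $bq(K)=0$. Let $\iota_j$ and $e_j$ be as in
Lemma~\ref{lem:frame}(b). For $n\in(e_j\n_je_j)^Y\subseteq\n_j^Y$, the idempotent
$e_j$ commutes with the image of $\psi_{\theta_j,n}$, and
$e_j\psi_{\theta_j,n}=\psi_{\iota_j,n}\,q$. Thus $q(K)\subseteq I_{\tau_j}$ for
all $j$, and \eqref{eq:inker} applies.

Next we show that finitely many points of $A$ suffice to define $K$. Let $A_0$ be
the image of $A$ in $A_\Q$, and put
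\[ N_j=\{n\in\n_j^Y:\ \theta_j\rho(x)+n_{y_x}\in A_0\text{ for all }x\in X\}. \]
This set contains the tuple $(\varphi_j(x)-\theta_j\rho(x))_x$. It is therefore a
coset of the group $(\n_j\cap A_0)^Y$, which spans $\n_j^Y$ over $\Q$. So $N_j$
is Zariski dense in $\n_j^Y$. For fixed $f$, the value $\psi_{\theta_j,n}(f)$ is
polynomial in $n$. Hence $K$ is unchanged if $n$ ranges over $N_j$ only. All the
kernels contain the part of $G(\Sigma)$ of degree at least $d$, which has finite
codimension. So $K$ is the intersection of finitely many $\ker\psi_{\theta_j,n}$
with $n\in N_j$.

Let $\gamma\colon F\to G(\Sigma)$ be the $S$-algebra morphism with
$\gamma(x)=\rho(x)+y_x$. For each of the finitely many pairs $(j,n)$, the
morphism $\psi_{\theta_j,n}\gamma$ takes values in $A_0$, and so lifts to a
morphism $F\to A$. Let $\Phi$ be the set of these lifts. If all members of $\Phi$
vanish on $f$, then $\gamma(f)\in K$ and $bq\gamma(f)=0$. But $bq\gamma$ is
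$\beta$ followed by the embedding $B\to B_\Q$, as one checks on $X$. Thus
$\beta(f)=0$, and $B\in\V(A)$ by Lemma~\ref{lem:points}.
\end{proof}

\section{Deciding Occurrence of Types}\label{sec:occur}

To make Theorem~\ref{thm:tf} effective we must find the types that occur. We need
the Jordan--Zassenhaus theorem \cite[\S26]{reiner} for simple modules, and recall
the classical argument to show that it is effective.

\begin{lemma}\label{lem:jz}
Given an order $\Delta$ in a semisimple $\Q$-algebra and a simple module $W$ over
that algebra, one can compute a finite list containing an isomorphic copy of
every $\Delta$-lattice that spans $W$.
\end{lemma}

\begin{proof}
We may assume that the algebra is $M_r(D)$, with $D$ a division algebra, and that
$W=D^r$. Choose an order $\mathcal O$ in $D$, a $\Z$-basis of $\mathcal O$ with
$m$ elements, and an integer $c>0$ with $cM_r(\mathcal O)\subseteq\Delta$. For a
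$\Delta$-lattice $P$ spanning $W$ put $P'=M_r(\mathcal O)P$. Then
$cP'\subseteq P\subseteq P'$, and $P'=I^r$ for a left $\mathcal O$-lattice $I$
in $D$. After scaling, $I\subseteq\mathcal O$, say with index $h$.

By the pigeonhole principle, $I$ contains an element $a\neq0$ whose coordinates
have absolute value at most $h^{1/m}$. The index $[\mathcal O:\mathcal Oa]$ is
the absolute value of a fixed form of degree $m$ in these coordinates. So it is
at most $Ch$ for a computable integer $C$. Thus $Ia^{-1}$ contains $\mathcal O$
with index at most $C$. The lattice $Pa^{-1}\cong P$ therefore lies between
$c\,\mathcal O^r$ and $(C!)^{-1}\mathcal O^r$.
\end{proof}

\begin{proposition}\label{prop:occur}
It is decidable whether a given type $\tau=(W_1,\dots,W_r)$ occurs.
\end{proposition}

\begin{proof}
If $S$ is a $\Q$-algebra, then $A=A_\Q$ and every type occurs. Indeed, take
$\varphi(x)=\iota\lambda(x)$ with $\iota$ as in Construction~\ref{con:type}, and
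the chain of partial sums $W_1+\dots+W_i$.

Now let $S$ be finitely generated as an abelian group. The image $\bar A$ of $A$
in $E$ is an order, and $\lambda(F)$ is an order in $\Lambda$. Compute a maximal
order $\Gamma\supseteq\bar A$ and an integer $N>0$ with $N\Gamma\subseteq\bar A$.
Right $\Gamma$-lattices are projective, so each is a direct sum of lattices that
span simple $E$-modules. By Lemma~\ref{lem:jz} we can thus compute finite lists
which contain, up to isomorphism, all right $\Gamma$-lattices of rank at most
$\dim E$ and all $(\lambda(F),\Gamma)$-bimodule lattices spanning $W_i$. A
\emph{candidate} consists of the following data.
\begin{enumerate}[(i)]
\item Nonzero lattices $P_1,\dots,P_s$ from these lists, of total rank $\dim E$,
with marked positions $j_1<\dots<j_r$ such that $P_{j_i}$ comes from the list for
$W_i$. We put $P=P_1\oplus\dots\oplus P_s$.
\item For each $x\in X$, a block upper triangular $\Gamma$-endomorphism $u_x$ of
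$P$. Its diagonal entries at the marked positions are the actions of
$\lambda(x)$. Its other entries on and above the diagonal come from fixed sets of
representatives of the groups $\mathrm{Hom}_\Gamma(P_j,P_k)$ modulo $N$.
\item A right $\bar A$-submodule $M$ with $NP\subseteq M\subseteq P$ that is
stable under all $u_x$.
\end{enumerate}
There are finitely many candidates, and we can list them. We claim that $\tau$
occurs iff some candidate has $M\cong\bar A$ as right $\bar A$-modules. By (A2)
this proves the proposition.

Suppose that $M\cong\bar A$. Each $u_x$ then becomes left multiplication by an
element of $\bar A$. Let $\varphi(x)\in A$ be a preimage of that element. The
partial sums of the $(P_j)_\Q$ form a chain in $M_\Q\cong{}_\varphi E$, whose
factors at the marked positions are $W_1,\dots,W_r$.

Conversely, let $\varphi$ and $(M_j)$ witness that $\tau$ occurs. Put
$P_j=(\Gamma\cap M_j)/(\Gamma\cap M_{j-1})$. These are projective right
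$\Gamma$-lattices, so $\Gamma\cong P_1\oplus\dots\oplus P_s$ compatibly with the
chain. Replace each $P_j$ by its copy in the appropriate list. Let $u_x$ be left
multiplication by $\varphi(x)$, and let $M=\bar A$. These data form a candidate,
except that the unprescribed entries of $u_x$ need not be the chosen
representatives. Replacing them by their representatives changes $u_x$ by a map
with image in $NP\subseteq M$. So $M$ remains stable.
\end{proof}

\section{Finite Algebras}\label{sec:finite}

In this section $S$ is finitely generated as an abelian group, and $B$ is finite
of order a power of a prime $p$. Example~\ref{ex:basic}.2 shows that nilpotent
elements of $B$ need not come from nilpotent elements of $A$. So the criterion
takes a different form.

Let $A_0$ be $A$ modulo its torsion subgroup, and put $A_1=A/mA$, where $m$ is
the order of that subgroup. The map $A\to A_0\times A_1$ is injective, so
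$\V(A)=\V(A_0\times A_1)$. Write $\hat A_i=A_i\otimes_\Z\Z_p$. Note that
$\hat A_1$ is a finite quotient of $A$.

\begin{construction}
The ring $B/\rad B$ is a product of matrix rings over finite fields. Let
$\Lambda$ be the separable $\Z_p$-algebra with $\Lambda/p\Lambda=B/\rad B$, and
lift $\Lambda\to B/\rad B$ to a morphism $\sigma\colon\Lambda\to B$. Take one
variable for each element of $\rad B$, and let $b\colon G=G(\Lambda)\to B$ be the
resulting surjective $S$-linear extension of $\sigma$. Define two ideals of $G$:
\begin{itemize}
\item $I_0$ is the common kernel of all $\psi_{\iota,n}\colon G\to\hat A_0$;
\item $I_1$ is the common kernel of those $\psi_{\iota,n}\colon G\to\hat A_1$
that vanish in all sufficiently large degrees.
\end{itemize}
Choose $\ell\geq\max(|B|,|\hat A_1|)$, and choose $a$ such that $p^a$ annihilates
$B$ and $\hat A_1$. Put $\mathfrak a=p^aG+G_{\geq\ell}$.
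\end{construction}

The ideal $I_0$ is homogeneous, because $n$ may be multiplied by any integer and
$\hat A_0$ is torsion-free. A nilpotent ideal in a ring with at most $\ell$
elements has $\ell$-th power zero, so $\mathfrak a\subseteq I_1\cap\ker b$. The
ring $G/\mathfrak a$ is finite.

\begin{theorem}\label{thm:finite}
We have $B\in\V(A)$ iff $I_0\cap I_1\subseteq\ker b$. This condition is decidable.
\end{theorem}

\begin{proof}
($\Rightarrow$) Since $\Z_p$ is flat over $\Z$, there are an
$(S\otimes\Z_p)$-subalgebra $T$ of a finite power of $\hat A_0\times\hat A_1$ and
a surjection $\pi\colon T\to B$. By Lemma~\ref{lem:split} and
Theorem~\ref{thm:lift}, the weak morphism
$(\sigma,0)\colon\Lambda\to B\times\Lambda'$ lifts to $\iota\colon\Lambda\to T$.
Put $e=\iota(1)$, and lift each $b(y)$ to an element $n_y\in e(\rad T)e$. Then
$\pi\psi_{\iota,n}=b$. The components of $\psi_{\iota,n}$ in $\hat A_0$ vanish on
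$I_0$. The image of $\rad T$ in a finite ring is nilpotent, so the components in
$\hat A_1$ vanish on $I_1$.

($\Leftarrow$) The module $G_{<\ell}$ is finitely generated over $\Z_p$, and
$\hat A_0$ is torsion-free. Counting ranks, we find finitely many of the maps
defining $I_0$, say $\psi_1,\dots,\psi_k$, whose common kernel in $G_{<\ell}$ is
$I_0\cap G_{<\ell}$. Apply the Artin--Rees lemma to the image of $G_{<\ell}$ in
$\hat A_0^k$. It gives $c$ such that, for $f\in G_{<\ell}$,
\begin{equation}\label{eq:ar}
 \psi_i(f)\in p^c\hat A_0\text{ for all }i
 \quad\Longrightarrow\quad f\in I_0+p^aG.
\end{equation}
Write $f_j$ for the part of $f$ of degree $j$, and define weak morphisms
\[
 \psi_i'\colon G\to(A_0/p^cA_0)[\varepsilon]/(\varepsilon^\ell),\qquad
 \psi'_i(f)=\sum_{j<\ell}\psi_i(f_j)\,\varepsilon^j .
\]
Their codomain lies in $\V(A)$ by Example~\ref{ex:basic}.2.

Suppose that $f\in I_1$ and that all $\psi_i'(f)$ vanish. Applying \eqref{eq:ar}
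to each $f_j$ gives $f\in I_0+\mathfrak a$. As $\mathfrak a\subseteq I_1$, it
follows that $f\in(I_0\cap I_1)+\mathfrak a\subseteq\ker b$. The maps defining
$I_1$ factor through $G/\mathfrak a$, so they are finite in number. Together with
the $\psi_i'$ they form a weak morphism from $G$ into a member of $\V(A)$, and we
have shown that $b$ factors through its image. Hence $B\in\V(A)$.

It remains to prove decidability. Since $I_0$ is homogeneous and
$G_{\ge\ell}\subseteq I_1\cap\ker b$, it suffices to test elements
$f\in G_{<\ell}$. The algebra $\Lambda$ has a basis with integer structure
constants, and $\sigma$ can be found by a finite search. Write $f$ as a
$\Z_p$-linear combination of a fixed finite set of generators of $G_{<\ell}$,
formed from this basis and from additive generators of $S$. The conditions
$f\in I_1$ and $b(f)=0$ are computable conditions on the coefficients modulo
$p^a$. The pairs $(\iota,n)$ for $\hat A_0$ are the solutions in $\Z_p$ of a
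finite system of polynomial equations over $\Z$, and $\psi_{\iota,n}(f)$ is given
by integer polynomials in $\iota$, $n$ and the coefficients of $f$. So the
criterion is a first-order sentence about $\Z_p$, and (A3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $B$ is torsion-free, list the types and determine which of them occur by
Proposition~\ref{prop:occur}. By Lemma~\ref{lem:Itau}(b), the condition of
Theorem~\ref{thm:tf} holds iff $b$ vanishes in degree $d$ and on a computable
subspace of the elements of degree less than $d$. This is a question of linear
algebra. It settles the case in which $S$ is a $\Q$-algebra.

Otherwise let $m$ be the order of the torsion subgroup of $B$. Then $B$ is a
subdirect product of $B$ modulo torsion and of the primary components of $B/mB$.
So $B\in\V(A)$ iff all these quotients lie in $\V(A)$. The first is torsion-free,
and the others are handled by Theorem~\ref{thm:finite}.
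\end{proof}

\begin{rem}
The pseudovariety generated by $A_1,\dots,A_k$ is $\V(A_1\times\dots\times A_k)$.
Hence, over the rings of Theorem~\ref{thm:main}(a), inclusion and equality of
finitely generated pseudovarieties are decidable as well.
\end{rem}

\section{Undecidability in Dimension Two}\label{sec:undec}

The proof of Proposition~\ref{prop:occur} used that an order has finite index in
a maximal order. In dimension two, a subalgebra of a matrix algebra can be cut
out by congruence conditions with values in an infinite ring. We use such
conditions to encode Diophantine equations.

\begin{lemma}\label{lem:dioph}
Let $R$ be an integral domain and $P(y,\mathbf x)$ a polynomial over $R$. One can
construct a submodule $\mathcal L\subseteq M_n(R)$ containing $1$, and monic
polynomials $h_a\in R[z]$ of degree $n$ for $a\in R$, such that the following are
equivalent.
\begin{enumerate}[(i)]
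\item $P(a,\mathbf x)=0$ has a solution in $R$.
\item Some matrix in $\mathcal L$ has characteristic polynomial $h_a$.
\item Some matrix as in (ii) has all superdiagonal entries equal to $1$ and all
entries above them equal to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q(u,v)=u^2+uv+v^2$, so that $uv=q(u,v)-q(u,0)-q(v,0)$. By introducing
auxiliary unknowns, rewrite $P=0$ as a system of linear equations in
$y,u_i,v_i,c_i$ together with the equations $c_i=-q(u_i,v_i)$ for
$1\leq i\leq m$. Make the linear equations homogeneous with a new unknown $w$,
and add unconstrained unknowns $d_i$. Put $k=3m+2$.

To each solution of the homogeneous linear system we assign a block upper
triangular matrix $M$. Its diagonal blocks are $k+2$ scalars $0$, then $k$
scalars $w$, then the scalar $y$, and then the matrices
\[
 M_i=\begin{pmatrix}u_i&w&0\\0&v_i&w\\d_i&c_i&-u_i-v_i\end{pmatrix}
 \qquad(1\le i\le m).
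\]
Every superdiagonal entry of $M$ is $w$, and all remaining entries are zero. Let
$\mathcal L$ consist of all matrices $s\cdot1+M$ with $s\in R$, and put
\[ h_a=z^{k+2+3m}(z-1)^k(z-a). \]
For $w=1$ the characteristic polynomial of $M_i$ is
\[ z^3-(c_i+q(u_i,v_i))\,z+u_i(u_iv_i+v_i^2+c_i)-d_i. \]
It equals $z^3$ iff $c_i=-q(u_i,v_i)$ and $d_i=-u_i^3$. This proves
(i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial.

Suppose that $s\cdot1+M$ has characteristic polynomial $h_a$. Then $s$ is a root
of multiplicity at least $k+2$, so $s=0$. After cancelling $z^{k+2}$, the element
$w$ is a root of multiplicity at least $k>3m+1$, so $w=1$. Cancel $(z-1)^k$. The
$M_i$ have trace zero, so comparing traces gives $y=a$. Hence each $M_i$ has
characteristic polynomial $z^3$, which yields (i).
\end{proof}

\begin{construction}\label{con:undec}
Let $S$ be a finitely generated commutative ring of dimension at least two.
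Choose a prime $\mathfrak p$ with $\dim S/\mathfrak p\geq2$. Let $K$ be the
fraction field of $S/\mathfrak p$, and let $S'$ be the integral closure of
$S/\mathfrak p$ in $K$. It is a finitely generated $S$-module. Choose a nonzero
prime $\mathfrak q$ of $S'$ that is not maximal, and $0\neq t\in\mathfrak q$.
Then $R=S'/\mathfrak q$ is an infinite finitely generated domain.

Given a polynomial $P$ over $R$, let $\tilde{\mathcal L}\subseteq M_n(S')$ be the
preimage of the module $\mathcal L$ of Lemma~\ref{lem:dioph}, and put
\[ A=S'\cdot1+t\tilde{\mathcal L}. \]
This is an algebra, since
$t^2M_n(S')\subseteq t\,\mathfrak qM_n(S')\subseteq t\tilde{\mathcal L}$.

For $a\in R$ choose a monic lift $h\in S'[z]$ of $h_a$ that is irreducible over
$K$. To find one, fix a maximal ideal $\mathfrak m$ of $S'$ that does not contain
$\mathfrak q$. It exists because $S'$ is a Jacobson domain, and its residue field
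is finite. By the Chinese remainder theorem we can take $h$ irreducible modulo
$\mathfrak m$. As $S'$ is integrally closed, $h$ is then irreducible over $K$.
Put
\[ B_a=S'[z]/(g),\qquad g(z)=t^nh(z/t). \]
We regard $A$ and $B_a$ as $S$-algebras. Their presentations can be computed from
$P$ and $a$ by linear algebra over the fixed finitely generated rings $S$, $S'$
and $R$. The algebra $A$ does not depend on $a$.
\end{construction}

\begin{proposition}\label{prop:undec}
$B_a\in\V(A)$ iff $P(a,\mathbf x)=0$ has a solution in $R$.
\end{proposition}

\begin{proof}
Suppose there is a solution. Lift a matrix as in Lemma~\ref{lem:dioph}(iii) to a
matrix $C\in\tilde{\mathcal L}$ of the same shape. Its characteristic polynomial
is congruent to $h$ modulo $\mathfrak q$. Because of this shape, the cofactors of
the last row of $z\cdot1-C$ are, up to sign, monic of degrees $0,\dots,n-1$. So
by adding elements of $\mathfrak q$ to the last row we can make the
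characteristic polynomial equal to $h$, while staying in $\tilde{\mathcal L}$.
Then $tC\in A$ has minimal polynomial $g$, and $B_a\cong S'[tC]\subseteq A$.

Conversely, let $B_a\in\V(A)$. Since $B_a$ is a domain, Lemma~\ref{lem:points}
gives an $S$-subalgebra $T\subseteq A$ that maps onto $B_a$. This map extends to
a morphism of $K$-algebras from $KT\subseteq M_n(K)$ onto the field $K[z]/(g)$.
Let $D\in T$ be a preimage of $z$. By the Cayley--Hamilton theorem $g$ divides
the characteristic polynomial of $D$, so the two are equal. Thus $D/t$ has
characteristic polynomial $h$.

Write $D=s\cdot1+tC$ with $s\in S'$ and $C\in\tilde{\mathcal L}$. Then $s/t$ is
the difference of a root of $h$ and an eigenvalue of $C$. It is therefore
integral over $S'$, and so lies in $S'$. Hence $D/t\in\tilde{\mathcal L}$. Its
reduction modulo $\mathfrak q$ satisfies Lemma~\ref{lem:dioph}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
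For every infinite finitely generated commutative ring $R$, it is undecidable
whether a polynomial equation with coefficients in $R$ has a solution in $R$
\cite{kp}. So Proposition~\ref{prop:undec} gives (b).

For (c) take $S=S'=\Z[t]$, $\mathfrak q=(t)$ and $R=\Z$. Here one can simply use
$h=h_a-t$. By Matiyasevich's theorem \cite{mat} we may fix $P$ such that the set
of integers $a$ for which $P(a,\mathbf x)=0$ is solvable is not recursive. This
fixes $A$. It remains to realise $A$ and $B_a$ as syntactic algebras.

Take an $n$-state weighted automaton whose transition matrices generate $A$, and
let $L$ output the $(1,1)$-entry of their product. Since $KA=M_n(K)$ is simple,
this entry vanishes on no nonzero ideal of $A$. Hence $\Syn(L)\cong A$. Likewise,
let $L_a$ be the one-letter language that sends a polynomial in $z$ to the
constant coefficient of its remainder modulo $g$. It is accepted by an $n$-state
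automaton. Since $KB_a$ is a field, $\Syn(L_a)\cong B_a$.
\end{proof}

\section{Conclusions and Future Work}

We have shown that the comparison of regular languages by their syntactic
algebras stays decidable beyond the locally finite setting, namely for abelian
groups and for vector spaces over number fields. We have also shown that the
finiteness assumption of \cite{amu} is not enough to guarantee this. Modules over
$\Z[t]$ satisfy it, and yet a single language can generate a pseudovariety with
undecidable membership. An effective classification theory in a commutative
variety therefore needs further hypotheses on the variety.

Our results do not cover all finitely generated commutative rings. Those of
dimension zero are finite, and those of dimension at least two fall under
Theorem~\ref{thm:main}(b). In dimension one we leave open the rings that are not
finitely generated as abelian groups, such as $\Z[1/2]$ and $\mathbb F_p[t]$. For
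the latter, both the lifting of semisimple quotients and the use of (A3) would
need a replacement. We also give no bound on the running time of our algorithm.
Finally, the membership problem makes sense over semirings such as $\mathbb N$
and the tropical semiring, where the radical, on which our method rests, is not
available.

\end{document}
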